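\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cv}{\widetilde{v}}
\newcommand{\cB}{\widetilde{B}}
\newcommand{\cL}{\widetilde{L}}
\newcommand{\csigma}{\widetilde{\sigma}}
\newcommand{\cRic}{\widetilde{\Ric}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ricci solitons as global extremals]{Shrinking Ricci solitons as global extremals of weighted renormalized curvatures}
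\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{manifold with density, renormalized volume, gradient Ricci soliton, $\mW$-functional, logarithmic Sobolev inequality, almost-Schur lemma}
\subjclass[2020]{Primary 53C21; Secondary 53C25, 58E11}

\begin{abstract}
We prove global versions of the stability of shrinking gradient Ricci solitons for the higher analogues of Perelman's $\mW$-functional. On every compact manifold, $\mW_2$ satisfies a sharp upper bound in terms of Perelman's entropy, with equality only for solitons. In every order, compact shrinking solitons are global extremals in the elliptic cone once a multiple of Perelman's functional is added. On Euclidean space we obtain monotonicity formulae and sharp logarithmic Sobolev inequalities of every order for log-concave densities in the cone. We also prove an almost-Schur lemma which needs no bound on the Ricci curvature.
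\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Einstein metrics with nonzero scalar curvature are local extrema of the total renormalized volume coefficients in their conformal class~\cite{CFG}. For the round sphere the corresponding global statements are the sharp fully nonlinear Sobolev inequalities of Guan and Wang~\cite{GuanWang}, recently extended to a larger cone by Ge, Wang and Wei~\cite{GWW}. See also~\cite{WWu} for recent rigidity results and sharp inequalities for the $\sigma_2$-curvature.

Case~\cite{Case1,Case2} began a parallel theory in which gradient Ricci solitons replace Einstein metrics. Given a manifold with density $(M^n,g,e^{-\phi}\dvol)$ and $\tau>0$, put $\lambda=1/(2\tau)$ and $\cRic_\phi=\Ric+\nabla^2\phi-\lambda g$. The first weighted renormalized volume coefficients are $\cv_{0,\phi}=1$ and
\begin{align*}
 \cv_{1,\phi} & = \tfrac12\left(R+2\Delta\phi-|\nabla\phi|^2\right)+\lambda(\phi-n), \\
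 \cv_{2,\phi} & = \tfrac12\bigl(\cv_{1,\phi}^2-|\cRic_\phi|^2\bigr), \\
 \cv_{3,\phi} & = \csigma_{3,\phi}+\tfrac13\lp\cB_\phi,\cRic_\phi\rp ,
\end{align*}
where $\csigma_{3,\phi}$ is the weighted $\sigma_3$-curvature and $\cB_\phi$ is the weighted Bach tensor. Khaitan~\cite{Khaitan} constructed $\cv_{k,\phi}$ for all $k$. Write $d\nu=(4\pi\tau)^{-n/2}e^{-\phi}\dvol$, let $\mC_1(g)$ be the set of pairs $(\phi,\tau)$ with $\nu(M)=1$, and set
\[ \mV_k(g,\phi,\tau):=\int_M\tau^k\cv_{k,\phi}\,d\nu . \]
Then $\mW_1=\mV_1$ is half of Perelman's functional~\cite{Perelman}. Case proved that shrinking solitons are stable critical points of $\mW_2=\mV_2$ and of $\mW_3=\mV_3+\frac18\mV_1$, and Khaitan treated all $k$ for compact solitons with $\tau$ fixed. These results concern the second variation only. The usefulness of $\mW_1$ comes from a global fact, the sharp logarithmic Sobolev inequality. To our knowledge no global counterpart was known for any $k\geq2$. This article provides such counterparts.

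Throughout, manifolds are connected and have no boundary. Our first theorem holds on every compact manifold.

\begin{thm}
\label{thm:sharp}
Let $(M^n,g)$ be compact and let $(\phi,\tau)\in\mC_1(g)$. Let $m$ be the infimum of $\mW_1(g,\cdot,\tau)$ over densities of unit mass, and let $b\geq\max\tau\cv_{1,\phi}$. Then
\begin{equation}
\label{eqn:sharp}
 2\mW_2(g,\phi,\tau)\leq(b+m)\,\mW_1(g,\phi,\tau)-bm ,
\end{equation}
with equality if and only if $\Ric+\nabla^2\phi=\frac1{2\tau}g$.
\end{thm}

Here $2m$ is Perelman's entropy $\mu(g,\tau)$. As an example, let $\nu$ be a conjugate heat kernel measure on a compact Ricci flow. Perelman's Harnack inequality says that $w:=2\tau\cv_{1,\phi}\leq0$, so we may take $b=0$. In terms of $\mW=2\mW_1$ we obtain $\int w^2\,d\nu\leq\mu\mW+2\tau\frac{d}{dt}\mW$.

To state our extremality results we need the elliptic cones. For $a\in\bR$ define
\[ s_k^a:=\sum_{j=0}^k\frac{a^{k-j}}{(k-j)!}(-\tau)^j\cv_{j,\phi},\qquad \mS_k^a:=\int_Ms_k^a\,d\nu,\qquad \mW_k^a:=\sum_{j=1}^kc_{k-j}\mV_j , \]
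where $\sum c_jr^j=e^{-ar}/(1-\frac r2)$. The Euler equation of $\mW_k^a$ for fixed $\tau$ is that $s_k^a$ be constant. The linearization of $s_j^a$ has principal part $-\tau\lp T_{j-1}^a,\nabla^2\,\cdot\,\rp$ for a tensor $T^a_{j-1}$ given in Section~\ref{sec:bg}, and we set
\[ \Gamma_k^a:=\left\{(\phi,\tau)\in\mC_1(g) : s_j^a>0\text{ and }T_{j-1}^a>0\text{ for }1\leq j\leq k\right\}. \]
Thus $\Gamma_1^a$ is defined by $\tau\cv_{1,\phi}<a$. The conditions on $T^a_{j-1}$ are redundant if $k\leq2$ or $g$ is flat~\cite[Section~2]{Case1}. The value $a=\frac12$ gives Case's negative elliptic cones, and $\mW_k^{1/2}=\mW_k$ for $k\leq3$.

By a \emph{shrinker} $(M^n,g,f,\tau_0)$ we mean a complete manifold with $\Ric+\nabla^2f=\frac1{2\tau_0}g$ and $(f,\tau_0)\in\mC_1(g)$. On a shrinker, $m:=\tau_0\cv_{1,f}$ is a nonpositive constant, and $e^{2m}$ is the Gaussian density. We call $\phi\in C^\infty(M)$ \emph{tame} if there are $\beta,C>0$ such that $\phi\geq f/C-C$ and $|\nabla^j(\phi-\beta f)|\leq C(1+|f|)^C$ for $0\leq j\leq3$. This is no restriction when $M$ is compact.

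\begin{thm}
\label{thm:two}
Let $(M^n,g,f,\tau_0)$ be a shrinker and let $a\geq1+m$. Then
\[ \mW_2^a(g,\phi,\tau)\leq\mW_2^a(g,f,\tau_0) \]
for all $(\phi,\tau)\in\Gamma_1^a$ with $\phi$ tame. Equality holds if and only if $\cRic_\phi=0$.
\end{thm}

Every $a\geq1$ works on every shrinker. The functional $\mW_2$ itself is covered whenever the Gaussian density is at most $1/e$. Some lower bound on $a$ is necessary: on $\bR^n$, where $m=0$, the conclusion fails for $a=0.98$ (Remark~\ref{rk:sharp}).

For $k\geq3$ the coefficients $\cv_{k,\phi}$ involve the full curvature tensor, and the Newton inequalities are no longer available. Nevertheless we obtain a global result in every order.

\begin{thm}
\label{thm:all}
Let $(M^n,g,f,\tau)$ be a compact shrinker, let $k\geq2$ and let $a>m$. There is a constant $C$ such that
\begin{equation}
\label{eqn:all}
 \mS_k^a(g,\phi,\tau)\leq\frac{(a-m)^k}{k!}+C\bigl(\mW_1(g,\phi,\tau)-m\bigr)
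\end{equation}
for every $\phi$ with $(\phi,\tau)\in\Gamma_{k-1}^a$. For $t>C$, the potential $f$ is the unique maximizer of $\mS_k^a-t\mW_1$ among these $\phi$.
\end{thm}

For $k=3$ this says that, for $t$ large, $f$ minimizes $\mV_3-a\mV_2+t\mV_1$ among all densities with $s_1^a>0$ and $s_2^a>0$. No condition is imposed on the weighted Bach tensor.

On Euclidean space no correction is needed for log-concave densities.

\begin{thm}
\label{thm:flat}
Let $k\geq1$ and $a>0$. Let $(\phi,\tau)\in\Gamma_k^a$ on $(\bR^n,dx^2)$, and assume that $\phi$ is convex with bounded Hessian. Then
\[ (-1)^{k+1}\mW_k^a(dx^2,\phi,\tau)\geq0 , \]
with equality if and only if $\phi=|x-x_0|^2/(4\tau)$ for some $x_0$. Moreover, the left-hand side is nonincreasing in $\tau$ along the conjugate heat flow starting at $(\phi,\tau)$.
\end{thm}

For $k=1$ this is the logarithmic Sobolev inequality. For $k=3$ and $a=\frac12$ it states that $\mW_3\geq0$, a global form of the Gaussian case of~\cite[Theorem~1.2]{Case2}.

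Inequality~\eqref{eqn:sharp} bounds the variance of $\cv_{1,\phi}$ by $\int|\cRic_\phi|^2d\nu$ and a remainder, so it is related to the almost-Schur lemma of De Lellis and Topping~\cite{DT}. That lemma assumes $\Ric\geq0$. Its extensions in~\cite{Cheng,JWu} depend on a lower bound for the Ricci or Bakry--\'Emery tensor, while Ge and Wang~\cite{GW4,GW3} showed that $R\geq0$ suffices in dimensions three and four. Our method gives the following in higher dimensions.

\begin{thm}
\label{thm:schur}
Let $(M^n,g)$ be compact, $n\geq5$. Let $\overline R$ be the mean of $R$, let $\Lambda$ be the first eigenvalue of $-\frac{4(n-1)}{n-2}\Delta+R$, and let $b=\max\{\max R,-\Lambda\}$. Then
\[ \int_M(R-\overline R)^2\leq\frac{4n(n-1)}{(n-2)^2}\int_M\Bigl|\Ric-\frac Rng\Bigr|^2+(b-\overline R)(\overline R-\Lambda)\Vol(M) . \]
\end{thm}

None of the proofs solves a fully nonlinear equation. For Theorems~\ref{thm:sharp}, \ref{thm:two} and~\ref{thm:schur} we lower the density to zero through an obstacle problem for a \emph{linear} operator, so that it moves only where the gradient of the functional has a sign. Theorem~\ref{thm:all} rests on a Minkowski-type formula for $\cv_{k,\phi}$ on solitons. Theorem~\ref{thm:flat} rests on the invariance of the cone under the heat flow.

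Two questions remain open for $k\geq3$. We do not know when one may take $C=0$ in~\eqref{eqn:all}, nor whether convexity is needed in Theorem~\ref{thm:flat}.

\section{Background material}
\label{sec:bg}

All of the functionals and cones above are invariant under $(g,\tau)\mapsto(cg,c\tau)$, so in the proofs we take $\tau=\frac12$ and $\lambda=1$. We write $\delta_\phi=e^\phi\circ\operatorname{div}\circ\,e^{-\phi}$ and $\Delta_\phi=\delta_\phi\nabla$. Direct computation and the contracted Bianchi identity give
\begin{align}
 \label{eqn:change} \cv_{1,\phi-\omega} & =\cv_{1,\phi}-\Delta_\phi\omega-\tfrac12|\nabla\omega|^2-\lambda\omega, \\
 \label{eqn:bianchi} \delta_\phi\cRic_\phi & =d\cv_{1,\phi} .
\end{align}

We recall what we need from~\cite{Khaitan}. The weighted ambient space of $(g,\phi)$ in normal form is the pair
\begin{equation}
\label{eqn:ambient}
 \bigl(2\,dr\,dz+g_r,\ \phi_r-(1-\lambda r)z\bigr),\qquad(g_0,\phi_0)=(g,\phi),
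\end{equation}
on $\bR\times M\times(-\eps,\eps)$. The Taylor series of $(g_r,\phi_r)$ is uniquely determined by two diffeomorphism invariant equations, namely the soliton equation and a scalar normalization. One defines
\[ v(r):=\frac{e^{-\phi_r}\dvol_{g_r}}{e^{-\phi}\dvol_g}=\sum_k\cv_{k,\phi}r^k,\qquad v(r)\int_0^rg_s^{-1}\,ds=\sum_k\cL_{k,\phi}r^k . \]
The linearization of $\cv_{k,\phi}$ is $\psi\mapsto\delta_\phi(\cL_{k,\phi}\nabla\psi)+\lambda\cv_{k-1,\phi}\psi$. Hence
\[ T_k^a=\sum_{j=0}^k\frac{a^{k-j}}{(k-j)!}(-\tau)^j\cL_{j+1,\phi} . \]
If $g$ is flat or $\cRic_\phi=0$, then by~\cite[Theorem~1.2]{Khaitan},
\begin{equation}
\label{eqn:explicit}
 g_r=g+2r\cRic_\phi+r^2\cRic_\phi^2,\qquad\phi_r=\phi-r\bigl(\cv_{1,\phi}-\tr\cRic_\phi\bigr) .
\end{equation}

Next we collect some known facts about shrinkers. The first is in~\cite{Chen,CaoZhou}, the second in~\cite{CaoZhou,MS}, and the third is~\cite[Theorem~1.1]{LiWang}.

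\begin{lem}
\label{lem:shrinker}
Let $(M^n,g,f,\tau_0)$ be a shrinker.
\begin{enumerate}
\item $f$ is proper and bounded below, $R\geq0$, and $R+|\nabla f|^2\leq C(1+|f|)$.
\item $\int(1+|\Ric|^2)e^{-\eps f}\dvol<\infty$ for every $\eps>0$.
\item For every $\tau>0$, we have $\mW_1(g,\cdot,\tau)\geq m$ on compactly supported densities of unit mass. For $\tau=\tau_0$ the infimum is $m$.
\end{enumerate}
\end{lem}

We use lower bounds for $\mW_1$ in the following form.

\begin{lem}
\label{lem:lsi}
Suppose that $\mW_1(g,\cdot,\frac12)\geq m$ on compactly supported densities of unit mass, and let $(\phi,\frac12)\in\mC_1(g)$. If $h$ is a compactly supported Lipschitz function with $\int h^2d\nu=1$, then
\[ q(h):=\int_M\left(2|\nabla h|^2+(\cv_{1,\phi}-2m)h^2\right)d\nu\geq\int_Mh^2\log h^2\,d\nu\geq0 . \]
If $\inf q(h)=0$ over these $h$, then $\cv_{1,\phi}\equiv2m$.
\end{lem}

\begin{proof}
By~\eqref{eqn:change}, the value of $2(\mW_1-m)$ on $h^2\nu$ is $q(h)-\int h^2\log h^2\,d\nu$. This and Jensen's inequality prove the first claim.

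Suppose $q(h_i)\to0$, where we may take $h_i\geq0$. By Pinsker's inequality, $h_i\to1$ in $L^2(\nu)$. Since $q\geq0$, the Cauchy--Schwarz inequality gives $q(h_i,\eta)\to0$ for every $\eta\in C_0^\infty(M)$. But
\[ q(h_i,\eta)=\int_M h_i\left(-2\Delta_\phi\eta+(\cv_{1,\phi}-2m)\eta\right)d\nu\longrightarrow\int_M(\cv_{1,\phi}-2m)\eta\,d\nu . \qedhere \]
\end{proof}

\section{The sharp upper bound for $\mW_2$}
\label{sec:two}

We begin with a general principle, which integrates a pointwise upper bound for the gradient of a homogeneous functional.

\begin{prop}
\label{prop:principle}
Let $(M^n,g,\nu)$ be a compact manifold with density and let $\beta,c>0$. Let $S\geq0$ be smooth, and let $\ell\in\bR$ satisfy
\begin{equation}
\label{eqn:rayleigh}
 \int_M\left(Sh^2-\beta^{-1}|\nabla h|^2\right)d\nu\leq\ell\int_Mh^2\,d\nu\qquad\text{for all }h\in C^\infty(M).
\end{equation}
Set $S_\omega:=S+\Delta_\phi\omega+\beta|\nabla\omega|^2$. Suppose that $E\colon C^\infty(M)\to C^\infty(M)$ satisfies $E(\omega)\leq S_\omega(S_\omega-\ell)$ for all $\omega$, and that along every smooth path
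\begin{equation}
\label{eqn:gradient}
 \left(\int_ME(\omega)e^{c\omega}\,d\nu\right)'=c\int_ME(\omega)\,\omega'e^{c\omega}\,d\nu .
\end{equation}
Then $\int E(0)\,d\nu\leq0$.
\end{prop}

The equation used below is a penalized obstacle problem of the type that Berman~\cite{Berman} used to approximate plurisubharmonic envelopes. Obstacle problems were proposed as a route to quermassintegral inequalities by Trudinger~\cite{Trudinger}.

\begin{proof}
If $S\equiv0$, then $E(0)\leq0$. Otherwise the top eigenvalue $\ell_*$ of $\beta^{-1}\Delta_\phi+S$ lies in $(0,\ell]$. Write a positive eigenfunction as $e^{\beta\omega_*}$, so that $S_{\omega_*}=\ell_*$. Fix $N>0$, and for $r\geq0$ consider
\begin{equation}
\label{eqn:penalized}
 S_\omega=Se^{N\omega}+re^{N(\omega-\omega_*)} .
\end{equation}

This is a semilinear equation for $e^{\beta\omega}$. The function $0$ is a supersolution, and $\omega_*-C$ is a subsolution for $C$ large, so there is a smooth solution $\omega_r\leq0$. The difference of two solutions is annihilated by an operator $\Delta+X-V$, where $X$ is a vector field, $V\geq0$ and $V\not\equiv0$. The linearization of~\eqref{eqn:penalized} has the same form. Such operators are invertible by the strong maximum principle and the Fredholm alternative. Hence $\omega_r$ is unique and depends smoothly on $r\in[0,\infty)$, and $\omega_0=0$.

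Differentiating~\eqref{eqn:penalized} in $r$ gives
\[ \Delta_\phi\omega_r'+2\beta\lp\nabla\omega_r,\nabla\omega_r'\rp-NS_{\omega_r}\omega_r'=e^{N(\omega_r-\omega_*)}>0 . \]
Thus $\omega_r'$ has no positive maximum, and so $\omega_r'\leq0$. At a maximum point of $\omega_r-\omega_*$ we have $S_{\omega_r}\leq S_{\omega_*}\leq\ell$. By~\eqref{eqn:penalized}, it follows that $re^{N(\omega_r-\omega_*)}\leq\ell$ on all of $M$. Therefore $\omega_r\to-\infty$ uniformly as $r\to\infty$, and $0\leq S_{\omega_r}\leq\ell+Se^{N\omega_r}$. In particular,
\[ E(\omega_r)\leq Ke^{N\omega_r},\qquad K:=(\ell+\max S)\max S . \]

Now set
\[ G(r):=\int_M\Bigl(E(\omega_r)-\frac{cK}{N+c}e^{N\omega_r}\Bigr)e^{c\omega_r}\,d\nu . \]
By~\eqref{eqn:gradient}, $G'=c\int(E(\omega_r)-Ke^{N\omega_r})\omega_r'e^{c\omega_r}d\nu\geq0$. Also $G(r)\leq K\int e^{(N+c)\omega_r}d\nu$, which tends to zero. Hence $G(0)\leq0$; that is, $\int E(0)\,d\nu\leq\frac{cK}{N+c}\nu(M)$. Since $K$ is independent of $N$, we conclude by letting $N\to\infty$.
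\end{proof}

To apply this to $\cv_{2,\phi}$, we omit the term $\lambda\omega$ from~\eqref{eqn:change}. The variational structure can then be restored by a correction which has a favorable sign.

\begin{lem}
\label{lem:key}
Let $(M^n,g,\nu)$ be a compact manifold with density and let $\lambda=1$. If $S\geq0$ is smooth and satisfies~\eqref{eqn:rayleigh} with $\beta=\frac12$, then
\[ \int_MS(S-\ell)\,d\nu\leq\int_M\left(|\cRic_\phi|^2+|d(S+\cv_{1,\phi})|^2\right)d\nu . \]
\end{lem}

\begin{proof}
Put $\alpha=d(S+\cv_{1,\phi})$ and
\[ E(\omega):=S_\omega(S_\omega-\ell)-|\cRic_{\phi-\omega}|^2-|d\omega-\alpha|^2 . \]
Along a path, $S_\omega'=\Delta_{\phi-\omega}\omega'$ and $\cRic_{\phi-\omega}'=-\nabla^2\omega'$. Integration by parts with respect to $e^\omega\nu$ yields
\[ \int_ME(\omega)'e^\omega\,d\nu=-2\int_M\bigl\lp dS_\omega+\delta_{\phi-\omega}\cRic_{\phi-\omega}+d\omega-\alpha,\ d\omega'\bigr\rp e^\omega\,d\nu . \]
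By~\eqref{eqn:change}, $S_\omega+\cv_{1,\phi-\omega}+\omega=S+\cv_{1,\phi}$. Hence the right-hand side vanishes by~\eqref{eqn:bianchi}. Thus~\eqref{eqn:gradient} holds with $c=1$, and Proposition~\ref{prop:principle} applies.
\end{proof}

The freedom to choose $S$ in Lemma~\ref{lem:key} lets us pass to noncompact shrinkers.

\begin{lem}
\label{lem:noncompact}
Let $\phi$ be a tame function on a shrinker and let $\lambda=1$. Suppose that $S:=2b-\cv_{1,\phi}\geq0$ for a constant $b$, and that~\eqref{eqn:rayleigh} holds with $\beta=\frac12$ for all compactly supported $h$. Then $\int S(S-\ell)\,d\nu\leq\int|\cRic_\phi|^2d\nu$.
\end{lem}

\begin{proof}
Call a quantity \emph{controlled} if it is bounded by $C(1+|f|)^C(1+|\Ric|)$, with $C$ independent of the parameters below. Controlled quantities lie in $L^2(\nu)$ by Lemma~\ref{lem:shrinker}. Since $\nabla^2f=\frac1{2\tau_0}g-\Ric$ and $d\Delta f=-2\Ric(\nabla f)$, the quantities $S$, $\cRic_\phi$ and $d\cv_{1,\phi}$ are controlled.

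Fix a smooth $\chi\colon\bR\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $r$ large put $\eta=\chi(f/r)$ and $\theta=\chi(f/2r)$. Then $|\nabla\eta|^2\leq C/r$, so taking $h=\eta$ in~\eqref{eqn:rayleigh} shows that $\ell\geq0$. Let $\widehat M$ be the double of a smooth compact domain containing $\{f\leq4r\}$ in its interior. Extend $g$ and $\phi$ smoothly to $\widehat M$, and extend $\eta$ and $\theta$ by zero. For $\eps,\delta\in(0,1)$ set
\[ \rho=\theta^6+\eps,\qquad\widehat\phi=\phi-\log\rho,\qquad\widehat S=\frac{\eta^2S}{1+\delta} . \]
Given $h\in C^\infty(\widehat M)$, inequality~\eqref{eqn:rayleigh} applied to $\eta h$ gives
\[ \int\eta^2Sh^2\,d\nu\leq\int_{\{f\leq2r\}}\Bigl(2(1+\delta)|\nabla h|^2+\Bigl(\ell+\frac C{\delta r}\Bigr)h^2\Bigr)d\nu . \]
As $\rho$ is constant on $\{f\leq2r\}$, Lemma~\ref{lem:key} applies on $(\widehat M,g,\rho\nu)$ and yields
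\begin{equation}
\label{eqn:doubled}
 \int_{\widehat M}\widehat S\Bigl(\widehat S-\ell-\frac C{\delta r}\Bigr)\rho\,d\nu\leq\int_{\widehat M}\left(|\cRic_{\widehat\phi}|^2+|d(\widehat S+\cv_{1,\widehat\phi})|^2\right)\rho\,d\nu .
\end{equation}

We split the right-hand side into three parts. The complement of $\{f\leq4r\}$ contributes $O(\eps)$ for $r$ fixed. On $\{2r\leq f\leq4r\}$, the $j$-th derivative of $\log(\theta^6+\eps)$ with respect to $\theta$ is at most $C\rho^{-j/6}$ in absolute value for $1\leq j\leq3$. By~\eqref{eqn:change}, $\rho^{1/2}\cRic_{\widehat\phi}$ and $\rho^{1/2}d\cv_{1,\widehat\phi}$ are therefore controlled there, so this part tends to zero as $r\to\infty$, uniformly in $\eps$. On $\{f\leq2r\}$ the function $\widehat\phi-\phi$ is constant. Letting $\eps\to0$ and then $r\to\infty$, we find that the right-hand side of~\eqref{eqn:doubled} tends to
\[ \int_M\Bigl(|\cRic_\phi|^2+\frac{\delta^2}{(1+\delta)^2}|d\cv_{1,\phi}|^2\Bigr)d\nu . \]
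The left-hand side converges by dominated convergence. Finally let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:two}]
In Theorem~\ref{thm:two} put $b=2a-1-m$. Then $b\geq a>\tau\cv_{1,\phi}$ and $\mW_2^a=\mW_2-\frac{b+m}2\mW_1$. The value of $\mW_2^a$ at $(f,\tau_0)$ is $-\frac12bm$. Thus in both theorems we must prove~\eqref{eqn:sharp} and identify the case of equality.

Take $\tau=\frac12$, and set $S=2b-\cv_{1,\phi}\geq0$ and $\ell=2(b-m)$. Then~\eqref{eqn:sharp} reads
\begin{equation}
\label{eqn:restated}
 \int_MS(S-\ell)\,d\nu\leq\int_M|\cRic_\phi|^2\,d\nu .
\end{equation}
Let $q_0=\inf q(h)\geq0$, in the notation of Lemma~\ref{lem:lsi}. Then~\eqref{eqn:rayleigh} holds for compactly supported $h$, with $\beta=\frac12$ and with $\ell-q_0$ in place of $\ell$. Lemma~\ref{lem:key} or Lemma~\ref{lem:noncompact} gives
\[ \int_MS(S-\ell)\,d\nu+q_0\int_MS\,d\nu\leq\int_M|\cRic_\phi|^2\,d\nu , \]
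which proves~\eqref{eqn:restated}.

If equality holds, then $S\equiv0$ or $q_0=0$. In the latter case $S\equiv\ell$ by Lemma~\ref{lem:lsi}. In either case the left-hand side of~\eqref{eqn:restated} vanishes, and so $\cRic_\phi=0$. Conversely, if $\cRic_\phi=0$, then $(M^n,g,\phi,\tau)$ is a shrinker. By Lemma~\ref{lem:shrinker}(3) we have $\tau\cv_{1,\phi}\equiv m$, and both sides vanish.
\end{proof}

\begin{remark}
\label{rk:sharp}
Inequality~\eqref{eqn:sharp} is also nearly attained far from solitons. On $\bR^n$ take $\tau=\frac12$ and distinct points $p_1,\dots,p_N$. Let $e^{-\phi/2}=\sum u_i$, where $u_i=\kappa e^{-|x-rp_i|^2/4}$ and $\kappa$ normalizes the mass. In terms of the weights $w_i=u_i/\sum u_j$,
\[ \tau\cv_{1,\phi}=-\log\kappa+\sum w_i\log w_i\leq-\log\kappa , \]
and $-2\cRic_\phi$ is the covariance of the points $rp_i$ with these weights. As $r\to\infty$, both $-\log\kappa$ and $\mW_1$ tend to $b=\frac12\log N$, while $2\mW_2\to b^2$. For $N=7$ and $r$ large we get $(\phi,\tau)\in\Gamma_1^{0.98}$ and $\mW_2^{0.98}>0$.
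\end{remark}

The same principle applies to conformal changes of the metric.

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Let $P_\omega$ be the Schouten tensor of $e^{2\omega}g$, and let $J_\omega$ and $P^\circ_\omega$ be its trace and trace-free part with respect to $g$. Then $J_0=\frac R{2(n-1)}$ and $J_\omega=J_0-\Delta\omega-\frac{n-2}2|\nabla\omega|^2$. Set $b_0=\frac b{2(n-1)}$ and $m_0=\frac\Lambda{2(n-1)}$. We apply Proposition~\ref{prop:principle} with
\[ \nu=\dvol,\qquad\beta=\tfrac{n-2}2,\qquad c=n-4,\qquad S=b_0-J_0,\qquad\ell=b_0-m_0 . \]
Then~\eqref{eqn:rayleigh} holds and $S_\omega=b_0-J_\omega$.

Since the $\sigma_2$-curvature is variational~\cite{Viaclovsky}, the map $\omega\mapsto J_\omega^2-\frac n{n-1}|P_\omega^\circ|^2=\frac{2n}{n-1}\sigma_2(g^{-1}P_\omega)$ satisfies~\eqref{eqn:gradient}. So do constants, and so does $J_\omega+|\nabla\omega|^2=J_0-\Delta\omega-\frac c2|\nabla\omega|^2$. Hence~\eqref{eqn:gradient} holds for
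\begin{align*}
 E(\omega) & :=J_\omega^2-\tfrac n{n-1}|P_\omega^\circ|^2-(b_0+m_0)\left(J_\omega+|\nabla\omega|^2\right)+b_0m_0 \\
 & \phantom{:}=S_\omega(S_\omega-\ell)-\tfrac n{n-1}|P_\omega^\circ|^2-(b_0+m_0)|\nabla\omega|^2 .
\end{align*}
As $b_0+m_0\geq0$, we conclude that $\int E(0)\leq0$. Multiplying by $4(n-1)^2$ gives
\[ \int_M(R-b)(R-\Lambda)\leq\frac{4n(n-1)}{(n-2)^2}\int_M\Bigl|\Ric-\frac Rng\Bigr|^2 , \]
which is the stated inequality.
\end{proof}

\section{The functionals $\mS_k^a$ on compact shrinkers}
\label{sec:all}

We first prove an identity which plays the role of the Minkowski formulae for hypersurfaces~\cite{Hsiung}.

\begin{prop}
\label{prop:minkowski}
Let $M$ be compact, suppose that $\cRic_f=0$, and let $\phi=f+\psi$. Then for all $k\geq1$,
\begin{equation}
\label{eqn:minkowski}
 k\cv_{k,\phi}=\Bigl(\cv_{1,f}+\lambda\psi+\frac12|\nabla\psi|^2\Bigr)\cv_{k-1,\phi}+\delta_\phi\bigl(\cL_{k,\phi}\nabla\psi\bigr) .
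\end{equation}
\end{prop}

\begin{proof}
For $|r|$ small, $\Phi_r(x):=\exp_x(r\nabla\psi)$ is a diffeomorphism. Define $\psi_r$ by $\psi_r\circ\Phi_r=\psi+\frac r2|\nabla\psi|^2$. By the method of characteristics,
\[ \partial_r\psi_r+\tfrac12|\nabla\psi_r|^2=0,\qquad\partial_r\Phi_r=\nabla\psi_r\circ\Phi_r . \]
By~\eqref{eqn:explicit}, the ambient space of $(g,f)$ is $(2\,dr\,dz+g,\ f-r\cv_{1,f}-(1-\lambda r)z)$. Its pullback by $(z,x,r)\mapsto(z-\psi_r(\Phi_r(x)),\Phi_r(x),r)$ has the form~\eqref{eqn:ambient}, with
\[ g_r=\Phi_r^*g,\qquad\phi_r=F_r\circ\Phi_r,\qquad F_r:=f-r\cv_{1,f}+(1-\lambda r)\psi_r . \]
By uniqueness, this is the ambient space of $(g,\phi)$.

It follows that $v\,e^{-\phi}\dvol=\Phi_r^*(e^{-F_r}\dvol)$. Differentiate this in $r$, and let $X_r=d\Phi_r^{-1}(\partial_r\Phi_r)$ be the pullback of $\nabla\psi_r$. We obtain
\begin{equation}
\label{eqn:dv}
 \partial_rv=\delta_\phi(vX_r)-(\partial_rF_r\circ\Phi_r)v=\delta_\phi(vX_r)+\Bigl(\cv_{1,f}+\lambda\psi+\frac12|\nabla\psi|^2\Bigr)v .
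\end{equation}

It remains to identify $X_r$. In a parallel frame along $\gamma(r)=\Phi_r(x)$, the matrix $J=d\Phi_r$ solves the Jacobi equation with $J(0)=I$ and $J'(0)=\nabla^2\psi$. Hence $J^TJ'$ is symmetric. Also $Y=r\gamma'$ is a Jacobi field, and $rX_r=J^{-1}Y$. Since Wronskians are constant,
\[ J^TJ\,(J^{-1}Y)'=J^TY'-(J')^TY=\nabla\psi . \]
As $J^TJ=g_r$, we get $rX_r=\int_0^rg_s^{-1}(\nabla\psi)\,ds$, and so $rvX_r=\sum r^k\cL_{k,\phi}\nabla\psi$. Multiply~\eqref{eqn:dv} by $r$ and compare coefficients.
\end{proof}

Iterating this identity bounds $\mS_k^a$ by an integral which contains no derivatives.

\begin{lem}
\label{lem:iterate}
Let $(M^n,g,f,\tau)$ be a compact shrinker and let $(f+\psi,\tau)\in\Gamma_{k-1}^a$. Set $p=a-m-\frac12\psi$. Then $k!\,\mS_k^a\leq\int p_+^k\,d\nu$.
\end{lem}

\begin{proof}
By the definitions of $s_j^a$ and $T_j^a$, identity~\eqref{eqn:minkowski} is equivalent to
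\[ js_j^a=\Bigl(p-\frac\tau2|\nabla\psi|^2\Bigr)s_{j-1}^a-\tau\delta_\phi\bigl(T_{j-1}^a\nabla\psi\bigr) . \]
For $1\leq j\leq k$, let $\chi(p)=p_+^{k-j}$ if $j<k$ and $\chi=1$ if $j=k$. Multiply by $\chi(p)$ and integrate. The last term contributes $-\frac\tau2\int\chi'(p)T_{j-1}^a(\nabla\psi,\nabla\psi)\,d\nu$. This vanishes if $j=k$ and is nonpositive if $j<k$. Since $s_{j-1}^a>0$, we find that
\[ j\int_M\chi(p)s_j^a\,d\nu\leq\int_Mp_+^{k-j+1}s_{j-1}^a\,d\nu . \]
Combine these inequalities for $j=k,k-1,\dots,1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\tau=\frac12$. Let $\nu_0$ be the measure of the soliton and write $\nu=\rho\,\nu_0$, where $\rho=h^2=e^{-\psi}$. Constants below depend only on the shrinker, $k$ and $a$.

We first bound $\rho$ from above. By~\eqref{eqn:change}, the condition $s_1^a>0$ gives $-\Delta_fh\leq\kappa h$ with $\kappa=a-m+\log\max h$. Hence $e^{\kappa t}e^{t\Delta_f}h$ is nondecreasing in $t$. Since $\int h^2d\nu_0=1$, taking $t=\frac12$ yields $\max h\leq C(\max h)^{1/2}$. Thus $\rho\leq K$ for a constant $K\geq1$.

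Set $H(\rho)=\int\rho\log\rho\,d\nu_0$ and $I(\rho)=\int\rho^{-1}|\nabla\rho|^2d\nu_0$, so that $\mW_1-m=\frac14I-\frac12H$. Taylor's theorem gives $\int(\rho-1)^2d\nu_0\leq2KH$. The function $x\mapsto x(a-m+\frac12\log x)_+^k$ is bounded on $(0,K]$ and smooth near $1$. It therefore exceeds its tangent line at $1$ by at most $C(x-1)^2$. Lemma~\ref{lem:iterate} now gives
\begin{equation}
\label{eqn:byentropy}
 k!\,\mS_k^a\leq(a-m)^k+CH(\rho) .
\end{equation}

Finally we bound $H$ by $\mW_1-m$. The first nonzero eigenvalue $\lambda_1$ of $-\Delta_f$ is larger than $1$. Indeed, the Bochner formula gives $\lambda_1\geq1$, and equality would produce a nonconstant function with vanishing Hessian on a compact manifold. Choose $T>0$ with $2Ke^{-2\lambda_1T}\leq\frac12e^{-2T}$, and let $\rho_t=e^{t\Delta_f}\rho$. Then
\[ H(\rho_T)\leq\int_M(\rho_T-1)^2\,d\nu_0\leq\tfrac12e^{-2T}H(\rho) . \]
By~\cite{BE}, $-\frac d{dt}H(\rho_t)=I(\rho_t)\leq e^{-2t}I(\rho)$. Integrating over $[0,T]$ yields $(1-\frac12e^{-2T})H\leq\frac12(1-e^{-2T})I$, and hence
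\[ H(\rho)\leq4e^{2T}(\mW_1-m) . \]
Together with~\eqref{eqn:byentropy}, this proves~\eqref{eqn:all}.

By~\eqref{eqn:explicit}, the potential $f$ has $s_j^a=(a-m)^j/j!$ and $T_j^a=s_j^ag$. It therefore lies in the cone and gives equality in~\eqref{eqn:all}. If $t>C$, any maximizer of $\mS_k^a-t\mW_1$ has $\mW_1=m$. Then $H=0$, and so $\phi=f$.
\end{proof}

\section{The functionals $\mW_k^a$ on Euclidean space}
\label{sec:flat}

For $y\in\bR$ and a symmetric matrix $A$, define $\sigma_j=\sigma_j(y,A)$ and $N_j=N_j(y,A)$ by
\[ e^{ry}\det(I+rA)=\sum_j\sigma_jr^j,\qquad N_j=\sigma_jI-AN_{j-1},\qquad N_{-1}=0 . \]
Then $d\sigma_j=\sigma_{j-1}dy+\lp N_{j-1},dA\rp$. Let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$.

\begin{lem}
\label{lem:garding}
The set $\Gamma_k$ is a connected component of $\{\sigma_k>0\}$. On it, $\sigma_k^{1/k}$ is concave and $N_0,\dots,N_{k-1}$ are positive definite.
\end{lem}

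\begin{proof}
If $A$ has eigenvalues $a_i$, then $\sigma_k=\prod_i(1+a_i\partial_y)\frac{y^k}{k!}$. Each factor preserves the class of polynomials with only real roots. Hence the homogeneous polynomial $\sigma_k$ is hyperbolic with respect to $(1,0)$. Since $\partial_y\sigma_j=\sigma_{j-1}$, its hyperbolicity cone is $\Gamma_k$. The first two claims follow from~\cite{Garding}. The last is proved in~\cite[Section~2]{Case1}, with the opposite sign convention.
\end{proof}

Now take $\tau=\frac12$. Given $\phi\in C^\infty(\bR^n)$, set
\[ y=2a-\phi+\tfrac12|\nabla\phi|^2,\qquad A=I-\nabla^2\phi . \]
By~\eqref{eqn:explicit}, $\sigma_j(y,A)=2^js_j^a$. For densities of unit mass it follows that
\begin{equation}
\label{eqn:Q}
 Q_k:=\sum_{j=0}^k(-1)^{k-j}\int_{\bR^n}\sigma_j\,d\nu=(-2)^k\left(\mW_k^a+c_k\right).
\end{equation}
Since $\nabla A$ is totally symmetric and $\nabla y=-A\nabla\phi$, induction on $j$ gives the conservation law (cf.~\cite{Case1})
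\begin{equation}
\label{eqn:divN}
 \delta_\phi N_j=-\sigma_j\,d\phi .
\end{equation}

Let $\phi$ be as in Theorem~\ref{thm:flat}. Let $X$ have law $\nu$, let $Z$ be an independent standard Gaussian vector, and let $(2\pi)^{-n/2}e^{-\phi_t}$ be the density of $e^{-t}X+\sqrt{1-e^{-2t}}Z$. Up to scaling, this is the conjugate heat flow at $\tau=\frac12e^{2t}$. It satisfies
\begin{equation}
\label{eqn:OU}
 \partial_t\phi=\Delta\phi-|\nabla\phi|^2+\lp x,\nabla\phi\rp-n .
\end{equation}

We record the estimates which justify the computations below.
\begin{enumerate}
\item Each $\phi_t$ is convex~\cite{Prekopa}. Mixtures of log-convex functions are log-convex, so if $\nabla^2\phi\leq K$, then $\nabla^2\phi_t\leq\min\{Ke^{2t},(1-e^{-2t})^{-1}\}\leq K+1$.
\item By (1) and Jensen's inequality, $e^{-\phi_t(x)}\leq C\int_{B_1(x)}e^{-\phi_t}$. Log-concave measures have an exponential moment, so $\phi_t\geq|x|/C-C$ uniformly in $t$.
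\item We have $\phi_t\to\phi$ as $t\to0$ and $\phi_t\to\frac12|x|^2$ as $t\to\infty$, both in $C^2_{\mathrm{loc}}$. With (1), this gives $|\nabla\phi_t|\leq C(1+|x|)$ and $|y|\leq C(1+|x|^2)$ uniformly in $t$.
\item For $t>0$, the derivatives of $\phi_t$ of order at least three are multiples of cumulants of uniformly log-concave measures. They are therefore bounded, locally uniformly in $t$.
\end{enumerate}

The key point is that the flow preserves the cone. We use the maximum principle for convex sets, in the manner of Hamilton~\cite{Hamilton}.

\begin{lem}
\label{lem:preserved}
For all $t\geq0$, the pair $(y,A)$ of $\phi_t$ lies in the closure of $\Gamma_k$.
\end{lem}

\begin{proof}
Let $\mD=\partial_t-\Delta+\lp2\nabla\phi-x,\nabla\,\cdot\,\rp$. From~\eqref{eqn:OU} we compute that
\[ \mD y=\tr(2A-A^2),\qquad\mD A=-2A(I-A) . \]
Let $\eta=\eps e^{Ct}(1+|x|^2)^2$, where $C$ is so large that $\mD\eta>0$, and fix $0<\delta<\eps^k/k!$. In this proof $\sigma_j$ and $N_j$ are evaluated at $(y+\eta,A)$.

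We claim that $(y+\eta,A)\in\Gamma_k$ and $\sigma_k>\delta$ everywhere. This holds at $t=0$. It also holds for $|x|$ large, uniformly in $t$, because $A$ is bounded and $y+\eta\to\infty$. If the claim fails, there is thus a first time $t>0$ and a point at which $\sigma_k=\delta$. At that point $(y+\eta,A)\in\Gamma_k$ and $\mD\sigma_k^{1/k}\leq0$. On the other hand, concavity gives
\begin{align*}
 k\sigma_k^{1-1/k}\mD\sigma_k^{1/k} & \geq\sigma_{k-1}\mD(y+\eta)+\lp N_{k-1},\mD A\rp \\
 & =\sigma_{k-1}\left(\mD\eta+|A|^2\right)+2\tr\left(N_{k-2}A^2(I-A)\right).
\end{align*}
The matrices $N_{k-2}$, $A^2$ and $I-A=\nabla^2\phi_t$ commute and are nonnegative. Hence the right-hand side is positive, a contradiction. Now let $\eps\to0$.
\end{proof}

The remaining computation follows the semigroup method of~\cite{BE}. It uses~\eqref{eqn:divN} in the way that Guan and Li~\cite{GuanLi} use the Minkowski formulae.

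\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By~\eqref{eqn:divN}, $\partial_t\sigma_j=-\sigma_{j-1}\partial_t\phi-\delta_\phi(N_{j-1}\nabla\partial_t\phi)$. The derivative of the sum in~\eqref{eqn:Q} therefore telescopes, and
\[ \frac{dQ_k}{dt}=-\int_{\bR^n}\sigma_k\,\partial_t\phi\,d\nu . \]
Put $W=x-\nabla\phi$. Then $\nabla W=A$ and $-\partial_t\phi=\tr A-\lp\nabla\phi,W\rp$. By~\eqref{eqn:divN} again, $\int\sigma_k\lp\nabla\phi,W\rp\,d\nu=\int\lp N_k,A\rp\,d\nu$. Thus
\[ \frac{dQ_k}{dt}=\int_{\bR^n}\lp\sigma_kI-N_k,A\rp\,d\nu=\int_{\bR^n}\tr\left(N_{k-1}A^2\right)d\nu . \]
This is nonnegative by Lemmas~\ref{lem:garding} and~\ref{lem:preserved}, which proves the monotonicity.

Since $\mW_k^a$ vanishes at the Gaussian, dominated convergence yields
\[ (-1)^{k+1}\mW_k^a\bigl(dx^2,\phi,\tfrac12\bigr)=2^{-k}\int_0^\infty\!\!\int_{\bR^n}\tr\left(N_{k-1}A^2\right)d\nu\,dt\geq0 . \]
The inner integral is continuous at $t=0$, where $N_{k-1}>0$. Hence equality forces $A=0$ at $t=0$. Since $\nu$ has unit mass, this means that $\phi=\frac12|x-x_0|^2$. Conversely, these potentials have $\cv_{j,\phi}=0$ for all $j\geq1$.
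\end{proof}

\end{document}
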